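\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\e}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations with moisture]{A short proof of global well-posedness for the primitive equations with warm cloud moisture dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hittmeir, Klein, Li and Titi proved that the viscous primitive equations of the atmosphere, coupled to a Kessler type model for water vapor, cloud water and rain water, have a unique global strong solution for large $H^1$ data. We give a shorter, self-contained proof. The temperature and the mixing ratios obey energy and pointwise bounds that do not involve the velocity. The system therefore splits into the momentum equation with a given temperature and four linear scalar equations, and Schauder's theorem joins them on an arbitrary time interval. We need no regularization of the evaporation rate, no local existence theory, and no separate estimates for the vertical and horizontal derivatives of the scalars. The global estimate for the velocity is proved in full.
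\end{abstract}

\maketitle

\section{Introduction}

In a warm cloud, water passes between vapor, cloud droplets and rain, and the latent heat of these conversions acts on the flow. A standard description is the bulk model used by Klein and Majda \cite{KM}, which goes back to Kessler \cite{Ke}. Hittmeir, Klein, Li and Titi solved this model first for a prescribed velocity \cite{HKLT1}, and then for a velocity governed by the primitive equations \cite{HKLT2}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{HKLT2}.

Global strong solutions of the dry primitive equations are due to Cao and Titi \cite{CT}; see also Kobelkov \cite{Ko} and Kukavica and Ziane \cite{KZ}. Coti Zelati et al.\ \cite{CZH} added a single moisture variable with saturation. Later work on the three-species model concerns other equations, such as refined thermodynamics \cite{HKLT3}, partial viscosity \cite{TL} and compressible flow \cite{BHMZ,MZ}.

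The proof in \cite{HKLT2} regularizes the evaporation rate, solves the regularized system locally, continues the solution by a chain of eight a priori estimates, and passes to the limit. It takes its pointwise bounds from \cite{HKLT1} and its main velocity estimates from \cite{CT}. Our proof has one estimate for the velocity and one for a scalar, and assumes no result on the primitive equations or on moisture models. Its only outside tools are textbook ones: Sobolev, trace and compactness theorems, elliptic regularity on smooth planar domains, the inverse function theorem and Schauder's theorem.

\subsection{Governing equations}
We use pressure coordinates $(x,y,p)$, $0<p_1<p<p_0$, and write $\nabla_h=(\pa_x,\pa_y)$, $\Delta_h=\pa_x^2+\pa_y^2$ and $\nabla=(\nabla_h,\pa_p)$. The horizontal velocity $\bu$ determines the full velocity, and the temperature $T$ determines the geopotential $\Phi$ up to its surface value $\Phi_s(x,y,t)$:
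\begin{equation}\label{diag}
\bv(\bu)=(\bu,\omega(\bu)),\quad \omega(\bu)=\int_p^{p_0}\nabla_h\cdot\bu\,ds,\qquad
\Phi=\Phi_s+\Psi,\quad \Psi=\int_p^{p_0}\frac{RT}{s}\,ds .
\end{equation}
We write $\bv$ and $\omega$ when $\bu$ is understood. With $q_v,q_c,q_r$ the mixing ratios of vapor, cloud water and rain water, the equations are
\begin{align}
\pa_t\bu+\bv\cdot\nabla\bu+f\bu^\perp+\nabla_h\Phi-\D^{\bu}\bu&=0,\label{eq.u}\\
\pa_tT+\bv\cdot\nabla T-\frac{\kappa}{p}\,\omega T-\D^TT&=F_T:=\frac L{c_p}(S_{cd}-S_{ev}),\label{eq.T}\\
\pa_tq_v+\bv\cdot\nabla q_v-\D^vq_v&=F_v:=S_{ev}-S_{cd},\label{eq.v}\\
\pa_tq_c+\bv\cdot\nabla q_c-\D^cq_c&=F_c:=S_{cd}-S_{ac}-S_{cr},\label{eq.c}\\
\pa_tq_r+\bv\cdot\nabla q_r+V\pa_p\Big(\frac{p\,q_r}{R_d\bar T}\Big)-\D^rq_r&=F_r:=S_{ac}+S_{cr}-S_{ev}.\label{eq.r}
\end{align}
Here $(u_1,u_2)^\perp=(-u_2,u_1)$, $\kappa=R/c_p$, and
\[
\D^*=\mu_*\Delta_h+\nu_*\pa_p(a\,\pa_p),\qquad a(p)=\Big(\frac{gp}{R\bar T(p)}\Big)^2 .
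\]
The constants $R,R_d,g,L,c_p,V,\mu_*,\nu_*$ are positive and the Coriolis parameter $f$ is bounded. The background temperature $\bar T$ is positive and Lipschitz on $[p_1,p_0]$.

\subsection{The source terms}
The rates of evaporation, condensation, autoconversion and collection are
\begin{align*}
S_{ev}&=C_{ev}T(q_r^+)^\beta(q_{vs}-q_v)^+,&
S_{cd}&=C_{cd}(q_v-q_{vs})q_c+C_{cn}(q_v-q_{vs})^+,\\
S_{ac}&=C_{ac}(q_c-q_{ac}^*)^+,&
S_{cr}&=C_{cr}q_cq_r,
\end{align*}
with $0<\beta\le1$, nonnegative rate constants and $q_{ac}^*\ge0$. The saturation mixing ratio $q_{vs}(p,T)$ is continuous, is Lipschitz in $T$ uniformly in $p$, and satisfies
\begin{equation}\label{qvs}
0\le q_{vs}\le q_{vs}^*,\qquad q_{vs}(p,0)=0,
\end{equation}
for a constant $q_{vs}^*>0$. In \cite{HKLT2}, $q_{vs}$ is also required to vanish at high temperatures; we do not need this.

We set $U=(U_T,U_v,U_c,U_r)=(T,q_v,q_c,q_r)$ and regard the $F_j$ as functions of $(p,U)$. Inspection of the four rates, with \eqref{qvs}, shows that
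\begin{equation}\label{qpos}
F_j(p,U)\ge0\quad\text{whenever }U\in[0,\infty)^4\text{ and }U_j=0 .
\end{equation}

Section \ref{sec.main} states the theorem and outlines the argument. Section \ref{sec.dec} treats the momentum equation and the scalar equations separately, and Section \ref{sec.pf} couples them. The Appendix proves the auxiliary inequalities and the linear theory. The letters $C$ and $c$ denote positive constants that may depend on the domain, the parameters, the data and the length $\T$ of the time interval. Any further dependence is stated.

\section{Formulation of the problem and main result}\label{sec.main}

Let $\M=\M'\times(p_1,p_0)$, where $\M'\subset\mathbb R^2$ is a smooth bounded domain with outer normal $\bn$. Put $\Gamma_i=\M'\times\{p_i\}$ for $i=0,1$ and $\Gamma_\ell=\pa\M'\times(p_1,p_0)$. For $j\in\{T,v,c,r\}$ we impose
\begin{equation}\label{bc}
\begin{aligned}
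\Gamma_0:&\quad \pa_p\bu=-\alpha_{\bu}\bu,\quad\omega=0,&&\quad\pa_pU_j=\alpha_{0j}(b_{0j}-U_j),\\
\Gamma_1:&\quad \pa_p\bu=0,\quad\omega=0,&&\quad\pa_pU_j=0,\\
\Gamma_\ell:&\quad \bu\cdot\bn=0,\quad\pa_{\bn}\bu\times\bn=0,&&\quad\pa_{\bn}U_j=\alpha_{\ell j}(b_{\ell j}-U_j).
\end{aligned}
\end{equation}
The $\alpha$'s are nonnegative constants. The $b$'s are nonnegative and sufficiently smooth functions of space and time; $C^3$ up to the boundary is enough. The initial condition is
\begin{equation}\label{ic}
(\bu,U)|_{t=0}=(\bu_0,U_0).
\end{equation}
A bar on a vector field denotes its average over $p$. By \eqref{diag}, the conditions on $\omega$ amount to
\begin{equation}\label{div}
\nabla_h\cdot\bar\bu=0 .
\end{equation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\M)$. Function spaces are over $\M$ unless another set is named.

\begin{thm}[{\cite[Theorem 1]{HKLT2}}]\label{thm}
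Let $\bu_0\in H^1$ satisfy $\bu_0\cdot\bn=0$ on $\Gamma_\ell$ and $\nabla_h\cdot\bar\bu_0=0$. Let the components of $U_0$ be nonnegative and belong to $H^1\cap L^\infty$. Then \eqref{diag}--\eqref{eq.r}, \eqref{bc}, \eqref{ic} has exactly one global solution such that, for every $\T<\infty$,
\begin{gather*}
T,q_v,q_c,q_r\ge0,\qquad T,q_v,q_c,q_r\in L^\infty(\M\times(0,\T)),\\
\bu,T,q_v,q_c,q_r\in C([0,\T];H^1)\cap L^2(0,\T;H^2)\cap H^1(0,\T;L^2).
\end{gather*}
\end{thm}

\begin{rem}
The condition $\bu_0\cdot\bn=0$ is tacit in \cite{HKLT2}. It is forced by \eqref{bc} and the continuity of $\bu$ in $H^1$. The signs of $\alpha_\bu$ and $q_{ac}^*$ and a bound on $\bar T'$ are likewise used there without being listed. The equations hold almost everywhere. For solutions in the above class, \eqref{eq.u} gives $\nabla_h\Phi_s\in L^2(0,\T;L^2)$, so we may take $\Phi_s\in L^2(0,\T;H^1(\M'))$.
\end{rem}

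The proof rests on the following observation. The velocity feels the scalars only through the norm of $T$ in $L^2(0,\T;H^1)$. Once the sources are truncated, this norm has a bound that is \emph{independent of the velocity}. Hence the velocity can be estimated on its own, and the $H^2$ regularity of the scalars is then a matter of linear theory. Schauder's theorem asks only for continuous sources, so $\beta<1$ causes no difficulty for existence. The truncation is removed by pointwise bounds, which come from the same computation as the energy bound. For the velocity, a continuity argument replaces local existence and continuation. It also yields a Lipschitz estimate, which serves both in the fixed point argument and in the proof of uniqueness.

Several ingredients are borrowed. The $L^4$ estimate of $\bu$ by way of the surface pressure follows \cite{Ko,CLT,LT}. The use of its dissipation term to bound $\pa_p\bu$ is found in \cite{HK,Ka}. Treating the pressure as a perturbation of the diffusion, and recovering the constraint afterwards, is an idea of \cite{LLP}; see \cite{GGHHK} for the hydrostatic Stokes operator. The potential temperature is used for pointwise bounds in \cite{HKLT1}, and we replace the Alikakos iteration of that paper by the level set argument of \cite[Chapter 2, \S5]{LU}. For uniqueness we use a variant of the change of unknowns in \cite{HKLT1}, which has a precursor in \cite{CZH}.

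\section{Two decoupled problems: existence and a priori estimates}\label{sec.dec}

Fix $\T<\infty$. Let $X=L^2(0,\T;H^2)\cap H^1(0,\T;L^2)$, which embeds in $C([0,\T];H^1)$. Put
\[
\|\varphi\|_{X_t}^2=\sup_{s\le t}\|\varphi(s)\|_{H^1}^2+\int_0^t\big(\|\varphi\|_{H^2}^2+\|\pa_t\varphi\|^2\big)\,ds,\qquad
[\varphi]=\|\varphi\|_{H^1}^{1/2}\|\varphi\|_{H^2}^{1/2},
\]
and $\|\cdot\|_X=\|\cdot\|_{X_\T}$. Then $\|\varphi\|_{H^1}\le[\varphi]\le\|\varphi\|_{H^2}$ and $\int_0^t[\varphi]^4ds\le\|\varphi\|_{X_t}^4$.

For each of the five unknowns, let $A_*=-\D^*$. Its domain $D(A_*)$ consists of the $H^2$ functions satisfying \eqref{bc} with $b=0$; for the velocity, the conditions on $\omega$ are \emph{not} included. We drop the index when the unknown is clear, and let $X^0=X\cap L^2(0,\T;D(A))$. Let $\V=H^1$ for a scalar, and $\V=\{\bu\in H^1:\bu\cdot\bn=0\text{ on }\Gamma_\ell\}$ for the velocity. If $\varphi\in H^2$ satisfies \eqref{bc} and $\psi\in\V$, then
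\begin{equation}\label{green}
(-\D\varphi,\psi)=\int_\M\big(\mu\nabla_h\varphi\cdot\nabla_h\psi+\nu a\,\pa_p\varphi\,\pa_p\psi\big)+\int_{\pa\M}\sigma(\varphi-b)\psi .
\end{equation}
For a scalar, $\sigma$ equals $\nu a(p_0)\alpha_0$, $0$ and $\mu\alpha_\ell$ on $\Gamma_0$, $\Gamma_1$ and $\Gamma_\ell$. For the velocity the same holds with $\alpha_0=\alpha_\bu$, $\alpha_\ell=0$ and $b=0$. We write $\fa(\varphi,\psi)$ for the right side of \eqref{green} with $b=0$. This form is bounded on $H^1$, and $\fa(\varphi,\varphi)\ge c\|\nabla\varphi\|^2$.

If $\bu\in D(A_\bu)$ satisfies \eqref{div}, then $\bv\in H^1\subset L^6$ is divergence free and tangent to $\pa\M$. Hence
\begin{equation}\label{transport}
\int_\M\bv\cdot\nabla\psi=0\qquad\text{for all }\psi\in W^{1,6/5},
\end{equation}
and in particular for products of two $H^1$ functions.

Two facts from the Appendix are used throughout. By Lemma \ref{lem.prod},
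\begin{equation}\label{prod}
\|\bv(\bu)\cdot\nabla\varphi\|\le C[\bu][\varphi].
\end{equation}
By Lemma \ref{lem.lin}, the equation $\pa_t\varphi+A\varphi+B(t)\varphi=F$ is well posed in $X^0$ whenever $\|B(t)\varphi\|\le h(t)[\varphi]$ with $h\in L^4(0,\T)$.

We begin with the momentum equation. Let $Q$ be the orthogonal projection of $L^2(\M)^2$ onto the closed subspace $\{\nabla_h\pi:\pi\in H^1(\M')\}$, and let $P=I-Q$. Then $QF=Q\bar F$ for every $F$. For $\bu\in\V$, \eqref{div} is equivalent to $Q\bu=0$. The first proposition shows that viscosity contributes only a first order term to the pressure.

\begin{prop}\label{prop.K}
There is a bounded linear operator $K:H^1\to L^2$ with $QK=K$ and
\[
QA\bu=K\bu-\mu\nabla_h(\nabla_h\cdot\bar\bu)\qquad\text{for all }\bu\in D(A).
\]
\end{prop}

\begin{proof}
Let $\zeta=\nabla_h^\perp\cdot\bar\bu$. The conditions on $\Gamma_0$ and $\Gamma_1$ give
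\[
\overline{A\bu}=\frac{(\sigma\bu)|_{\Gamma_0}}{p_0-p_1}-\mu\nabla_h(\nabla_h\cdot\bar\bu)-\mu\nabla_h^\perp\zeta .
\]
On $\pa\M'$, with $\tau=\bn^\perp$, the conditions on $\Gamma_\ell$ give $\zeta=\tau\cdot\pa_\bn\bar\bu-\bn\cdot\pa_\tau\bar\bu=\bar\bu\cdot\pa_\tau\bn$. Extend $\pa_\tau\bn$ to a smooth field $\mathbf k$ on $\overline{\M'}$. Then $\zeta-\mathbf k\cdot\bar\bu\in H^1_0(\M')$, so $\nabla_h^\perp(\zeta-\mathbf k\cdot\bar\bu)$ is orthogonal to all gradients. We may therefore take
\[
K\bu=Q\Big(\frac{(\sigma\bu)|_{\Gamma_0}}{p_0-p_1}-\mu\nabla_h^\perp(\mathbf k\cdot\bar\bu)\Big),
\]
which is bounded on $H^1$ by the trace theorem.
\end{proof}

Next comes the global estimate for the velocity.

\begin{prop}\label{prop.apriori}
Let $T\in L^2(0,\T;H^1)$, and let $\bu\in X^0$ solve \eqref{eq.u} and \eqref{div}. Then $\|\bu\|_X$ is bounded by a constant depending only on upper bounds for $\|\bu(0)\|_{H^1}$ and $\|T\|_{L^2(0,\T;H^1)}$.
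\end{prop}

\begin{proof}
Below, ``bounded'' means bounded by such a constant. Put
\[
Y(t)=\big\||\bu|\,|\nabla\bu|\big\|,\qquad Z(t)=\|\bu\|_{H^1}+\|\nabla_hT\| .
\]

\emph{Step 1: energy.} Test \eqref{eq.u} with $\bu$. The transport term, the Coriolis term and $\nabla_h\Phi_s$ drop out, so $\frac d{dt}\|\bu\|^2+c\|\nabla\bu\|^2\le C\|\nabla_hT\|\|\bu\|$. Thus $Z$ is bounded in $L^2(0,\T)$.

\emph{Step 2: pressure.} Apply $Q$ to \eqref{eq.u}. Proposition \ref{prop.K} gives
\begin{equation}\label{Phis}
\nabla_h\Phi_s=-K\bu-Q\big(\bv\cdot\nabla\bu+f\bu^\perp+\nabla_h\Psi\big).
\end{equation}
Since $\omega$ vanishes at $p_0$ and $p_1$, we have $\overline{\omega\pa_p\bu}=\overline{(\nabla_h\cdot\bu)\bu}$, and so $\|Q(\bv\cdot\nabla\bu)\|\le CY$. Also $|\nabla_h\Psi|\le C\int_{p_1}^{p_0}|\nabla_hT|\,dp$. Therefore
\begin{equation}\label{press}
\big\|\sup\nolimits_p|\nabla_h\Phi|\,\big\|_{L^2(\M')}\le C(Y+Z).
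\end{equation}

\emph{Step 3: the $L^4$ norm.} Test \eqref{eq.u} with $|\bu|^2\bu\in\V$. The transport and Coriolis terms vanish again, and $\fa(\bu,|\bu|^2\bu)\ge cY^2$. By \eqref{press} and Lemma \ref{lem.prod}(i),
\[
\frac14\frac d{dt}\|\bu\|_{L^4}^4+cY^2
\le C(Y+Z)\Big\|\int_{p_1}^{p_0}|\bu|^3dp\Big\|_{L^2(\M')}
\le C(Y+Z)Z\|\bu\|_{L^4}^2 .
\]
The right side is at most $\frac c2Y^2+CZ^2(1+\|\bu\|_{L^4}^4)$. By Gronwall's inequality, $Y$ is bounded in $L^2(0,\T)$. Together with \eqref{press}, this controls all of the equation but one nonlinear term:
\begin{equation}\label{red}
\pa_t\bu+A\bu+\omega\pa_p\bu=\mathbf r,\qquad
\mathbf r=-\bu\cdot\nabla_h\bu-f\bu^\perp-\nabla_h\Phi,\qquad \|\mathbf r\|\le C(Y+Z).
\end{equation}

\emph{Step 4: the vertical derivative.} By \eqref{transport} with $\psi=\frac12|\pa_p\bu|^2$,
\[
(\omega\pa_p\bu,\pa_p^2\bu)=-(\bu\cdot\nabla_h\pa_p\bu,\pa_p\bu)\le Y\|\nabla_h\pa_p\bu\| .
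\]
Multiply \eqref{red} by $-\pa_p^2\bu$, integrate, and use \eqref{mixed} from the Appendix and Young's inequality. This gives
\[
\frac d{dt}\Big(\|\pa_p\bu\|^2+\alpha_\bu\|\bu\|_{L^2(\Gamma_0)}^2\Big)+c\|\nabla\pa_p\bu\|^2\le C(Y^2+Z^2),
\]
where the time derivative is justified by mollifying in $t$. So $\pa_p\bu$ is bounded in $L^\infty(0,\T;L^2)\cap L^2(0,\T;H^1)$.

\emph{Step 5: conclusion.} Read \eqref{red} as a linear equation for $\bu$, with $B(t)\varphi=\omega(\varphi)\,\pa_p\bu(t)$. By Lemma \ref{lem.prod}(ii), $\|B\varphi\|\le h[\varphi]$ with $h=C\|\pa_p\bu\|^{1/2}\|\pa_p\bu\|_{H^1}^{1/2}$. This $h$ is bounded in $L^4(0,\T)$ by Step 4. Lemma \ref{lem.lin} now bounds $\|\bu\|_X$.
\end{proof}

Existence, uniqueness and stability for the momentum equation follow together.

\begin{prop}\label{prop.u}
Let $\bu_0$ be as in Theorem \ref{thm}. For each $T\in L^2(0,\T;H^1)$, the problem \eqref{eq.u}, \eqref{div}, $\bu(0)=\bu_0$ has a unique solution $\bu=\mathcal U(T)\in X^0$. For $T_1,T_2$ in a bounded set and all $t\le\T$,
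\begin{equation}\label{lip}
\|\mathcal U(T_1)-\mathcal U(T_2)\|_{X_t}\le C\|T_1-T_2\|_{L^2(0,t;H^1)},
\end{equation}
where $C$ depends on that set.
\end{prop}

\begin{proof}
For $\bu\in X^0$ define
\[
\N(\bu)=\pa_t\bu+A\bu-K\bu+P\big(\bv(\bu)\cdot\nabla\bu+f\bu^\perp\big).
\]
If $Q\bu(0)=0$, we claim that \eqref{eq.u} and \eqref{div} together are equivalent to
\begin{equation}\label{uncon}
\N(\bu)=-P\nabla_h\Psi .
\end{equation}
Under \eqref{div} we have $A-K=PA$ on $\bu$. So \eqref{uncon} is the projection of \eqref{eq.u} by $P$, and the projection by $Q$ just defines $\Phi_s$ through \eqref{Phis}. It remains to see that \eqref{uncon} implies \eqref{div}. Applying $Q$ to \eqref{uncon} gives $\pa_tQ\bu=\mu\nabla_h(\nabla_h\cdot\bar\bu)$. Hence $\frac d{dt}\|Q\bu\|^2=-2\mu\|\nabla_h\cdot\bar\bu\|^2\le0$, and $Q\bu=0$.

By \eqref{prod}, $\bu\mapsto(\bu(0),\N(\bu))$ is a continuous quadratic map from $X^0$ to $\V\times L^2(0,\T;L^2)$. We have $\N'(\bu)\varphi=\pa_t\varphi+A\varphi+B\varphi$, where
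\[
B\varphi=-K\varphi+P\big(\bv(\bu)\cdot\nabla\varphi+\bv(\varphi)\cdot\nabla\bu+f\varphi^\perp\big),\qquad
\|B\varphi\|\le C(1+[\bu])[\varphi].
\]
By Lemma \ref{lem.lin}, the derivative of the map is invertible at every point. By the inverse function theorem, its range is open. Moreover $\N(\bu_1)-\N(\bu_2)=\N'(\frac{\bu_1+\bu_2}2)(\bu_1-\bu_2)$. So the same lemma gives, for $\bu_1,\bu_2$ in a bounded subset of $X^0$,
\begin{equation}\label{lip2}
\|\bu_1-\bu_2\|_{X_t}\le C\big(\|\bu_1(0)-\bu_2(0)\|_{H^1}+\|\N(\bu_1)-\N(\bu_2)\|_{L^2(0,t;L^2)}\big).
\end{equation}
This proves uniqueness and, with Proposition \ref{prop.apriori}, the estimate \eqref{lip}.

Let $J$ be the set of $\lambda\in[0,1]$ for which the problem with data $(\lambda\bu_0,\lambda T)$ has a solution $\bu_\lambda$. It contains $0$, and it is relatively open because the range above is open. The $\bu_\lambda$ are uniformly bounded in $X$ by Proposition \ref{prop.apriori}, so \eqref{lip2} gives $\|\bu_\lambda-\bu_{\lambda'}\|_X\le C|\lambda-\lambda'|$. Hence $J$ is closed, and $1\in J$.
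\end{proof}

We turn to the scalars. Let $m_T=(p/p_0)^\kappa$ and $m_j=1$ for $j\ne T$, so that $T/m_T$ is the potential temperature. Let $\gamma_r=Vp/(R_d\bar T)$ and $\gamma_j=0$ for $j\ne r$. With the index suppressed, each of \eqref{eq.T}--\eqref{eq.r} has the form
\begin{equation}\label{scalar}
\pa_t\varphi+m\,\bv(\bu)\cdot\nabla(\varphi/m)+\pa_p(\gamma\varphi)-\D\varphi=F .
\end{equation}

\begin{prop}\label{prop.scalar}
Let $\bu\in X^0$ satisfy \eqref{div}, let $F\in L^2(0,\T;L^2)$, and fix $j$. Then \eqref{scalar}, with the boundary and initial conditions of $U_j$, has a unique solution $\varphi\in X$. The map $(\bu,F)\mapsto\varphi$ is Lipschitz on bounded sets. Moreover the following hold, with constants independent of $\bu$ and $F$.
\begin{itemize}
\item[(a)] $\|\varphi\|_{L^2(0,\T;H^1)}\le C\big(1+\|F\|_{L^2(0,\T;L^2)}\big)$.
\item[(b)] If $F\ge0$ on $\{\varphi<0\}$, then $\varphi\ge0$.
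\item[(c)] If $F\le\Lambda\varphi$ on $\{\varphi>\Lambda\}$ for some $\Lambda>0$, then $\varphi\le C_\Lambda$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem.prod}(ii), the second and third terms of \eqref{scalar} have $L^2$ norm at most $C(1+[\bu])[\varphi]$. Subtract from $\varphi$ the function $\chi$ of Lemma \ref{lem.lift}, which carries the boundary data. Lemma \ref{lem.lin} then gives existence, uniqueness and a bound in $X$. The difference of two solutions lies in $X^0$ and solves \eqref{scalar} with velocity $\bu_1$ and right side $F_1-F_2-m\,\bv(\bu_1-\bu_2)\cdot\nabla(\varphi_2/m)$. The same two lemmas \ref{lem.prod} and \ref{lem.lin} give the Lipschitz bound.

Put $\theta=\varphi/m$. Let $z$ be one of $\theta$, $\min(\theta,0)$ and $(\theta-k)^+$ with $k>0$, and let $E(t)=\{z(t)\ne0\}$. Almost everywhere, $\nabla z=\nabla\theta$ and $|z|\le|\theta|$ on $E(t)$, while $\nabla z=0$ off $E(t)$. Test \eqref{scalar} with $z/m$. The first term gives $\frac12\frac d{dt}\|z\|^2$. The second gives $\frac12\int\bv\cdot\nabla z^2=0$, so the velocity disappears. On $E(t)$ we have $\nabla_h\varphi\cdot\nabla_h(z/m)=|\nabla_hz|^2$ and
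\begin{gather*}
\pa_p\varphi\,\pa_p(z/m)=\Big(\pa_pz+\frac{m'}m\theta\Big)\Big(\pa_pz-\frac{m'}mz\Big)\ge\frac12|\pa_pz|^2-C\theta^2,\\
|\pa_p(\gamma\varphi)\,z/m|\le C\big(|\pa_pz|+|\theta|\big)|\theta| .
\end{gather*}
By \eqref{green} we obtain
\begin{equation}\label{master}
\frac12\frac d{dt}\|z\|^2+c\|\nabla z\|^2\le C\int_{E(t)}\theta^2+\int_\M\frac{Fz}m+\int_{\pa\M}\sigma(b-\varphi)\frac zm .
\end{equation}

(a) Take $z=\theta$, use $(b-\varphi)\varphi\le b^2/4$, and apply Gronwall's inequality.

(b) Take $z=\min(\theta,0)$. The last two terms of \eqref{master} are nonpositive, $\theta=z$ on $E(t)$, and $z(0)=0$. So $z=0$.

(c) Take $z=(\theta-k)^+$ with $k\ge k_0:=\max\{\Lambda,\|\varphi(0)\|_{L^\infty},\sup b\}/\min m$. Then $z(0)=0$ and the boundary term is nonpositive. On $E(t)$ we have $Fz/m\le\Lambda\theta^2$ and $\theta^2\le2z^2+2k^2$. Let $\eta(k)$ be the measure of $\{\theta>k\}$ in $\M\times(0,\T)$, and let constants now depend on $\Lambda$. Gronwall's inequality gives
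\[
\sup_{t\le\T}\|z\|^2+\int_0^\T\|z\|_{H^1}^2dt\le Ck^2\eta(k).
\]
The left side controls the square of the norm of $z$ in $L^{10/3}(\M\times(0,\T))$. By H\"older's inequality,
\begin{equation}\label{level}
y(k):=\int_0^\T\!\!\int_\M(\theta-k)^+\le C_1k\,\eta(k)^{\frac12+\frac7{10}}=C_1k\,\eta(k)^{6/5}.
\end{equation}
The function $y$ is Lipschitz and nonincreasing, with $y'=-\eta$ almost everywhere. As long as $y>0$, \eqref{level} says that $(y^{1/6})'\le-\frac16(C_1k)^{-5/6}$. Thus $y(k)>0$ implies
\[
k^{1/6}\le k_0^{1/6}+C_1^{5/6}y(k_0)^{1/6}.
\]
By \eqref{level} again, $y(k_0)\le C_1k_0(|\M|\T)^{6/5}$. So $y$ vanishes at a level that depends only on $\Lambda$, $\T$ and the data.
\end{proof}

\section{Global existence and uniqueness}\label{sec.pf}

\begin{proof}[Proof of Theorem \ref{thm}]
It suffices to prove existence and uniqueness on $(0,\T)$ for each $\T$, since the solutions on different intervals then agree.

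\textbf{(i) Existence.} For $N\ge q_{vs}^*$, let $\Pi U$ have components $\min(U_j^+,N)$. Define a map $\mathcal S$ on $\mathcal H=L^2(0,\T;H^1)^4$ as follows. Given $U\in\mathcal H$, let $(\mathcal SU)_j$ be the solution of \eqref{scalar} with
\[
\bu=\mathcal U(U_T),\qquad F=F_j(p,\Pi U).
\]
The function $F_j(p,\Pi\,\cdot)$ is bounded and continuous, so it maps $\mathcal H$ continuously into $L^2(0,\T;L^2)$. By Propositions \ref{prop.u} and \ref{prop.scalar}, $\mathcal S$ is continuous and sends bounded sets to bounded subsets of $X^4$. These are relatively compact in $\mathcal H$ by the Aubin--Lions lemma. By Proposition \ref{prop.scalar}(a), the whole range of $\mathcal S$ lies in one closed ball of $\mathcal H$. Schauder's theorem gives a fixed point $U\in X^4$.

It remains to remove $\Pi$. Below, all sources are evaluated at $\Pi U$. On $\{U_j<0\}$ we have $(\Pi U)_j=0$, so $F_j\ge0$ there by \eqref{qpos}. Proposition \ref{prop.scalar}(b) gives $U_j\ge0$, and hence $0\le(\Pi U)_j\le U_j$. We now apply part (c) four times, noting that its hypothesis follows from any bound $F\le C(1+\varphi)$:
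\begin{align*}
F_v&\le0\ \text{ on }\{q_v>q_{vs}^*\}&&\Longrightarrow\quad q_v\le M_v,\\
F_c&\le S_{cd}\le M_v(C_{cd}q_c+C_{cn})&&\Longrightarrow\quad q_c\le M_c,\\
F_r&\le M_c(C_{ac}+C_{cr}q_r)&&\Longrightarrow\quad q_r\le M_r,\\
F_T&\le\frac L{c_p}M_v(C_{cd}M_c+C_{cn})&&\Longrightarrow\quad T\le M_T.
\end{align*}
None of the $M_j$ depends on $N$. If $N$ exceeds all of them, then $\Pi U=U$, and $(\mathcal U(T),U)$ is a solution with the required properties.

\textbf{(ii) Uniqueness.} Let $(\bu_1,U_1)$ and $(\bu_2,U_2)$ be two solutions, and let $\delta$ denote the first minus the second. Constants may now depend on both solutions. Since $\bu_i=\mathcal U(T_i)$, \eqref{lip} gives
\begin{equation}\label{du}
\int_0^t[\delta\bu]^2ds\le C\int_0^t\|\delta U\|_{H^1}^2ds .
\end{equation}
Both $U_i$ are bounded, and only the factor $q_r^\beta$ in $S_{ev}$ can fail to be locally Lipschitz. Hence $\delta F_j=-e_jG+O(|\delta U|)$, where $(e_T,e_v,e_c,e_r)=(L/c_p,-1,0,1)$ and
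\[
G=C_{ev}T_1\big(q_{vs}(p,T_1)-q_{v1}\big)^+\big(q_{r1}^\beta-q_{r2}^\beta\big),\qquad G\,\delta q_r\ge0 .
\]
So $\delta U_j\in X^0$ satisfies
\begin{equation}\label{diff}
\pa_t\delta U_j+A_j\delta U_j+e_jG=R_j,
\end{equation}
where
\[
R_j=-m_j\bv(\bu_1)\cdot\nabla(\delta U_j/m_j)-m_j\bv(\delta\bu)\cdot\nabla(U_{2,j}/m_j)-\pa_p(\gamma_j\delta U_j)+O(|\delta U|).
\]
Put $h=1+[\bu_1]+[U_2]\in L^4(0,\T)$. For $\psi\in H^1$, apply Lemma \ref{lem.prod}(ii) to $|\bv(\bu_1)|\psi$ and to the second term of $R_j$. This gives
\begin{equation}\label{Rj}
|(R_j,\psi)|\le Ch\big(\|\delta U\|_{H^1}+[\delta\bu]\big)\|\psi\|^{1/2}\|\psi\|_{H^1}^{1/2}.
\end{equation}

Let $W_r=\Lambda\,\delta q_r$ with a constant $\Lambda>0$, and $W_j=\delta U_j-e_j\delta q_r$ for $j\ne r$. In the equation for $W_r$ the term $G$ has a good sign, and in the other three it cancels. Testing with $W_r$ and $W_j$ respectively gives
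\begin{align*}
\frac12\frac d{dt}\|W_r\|^2+\fa_r(W_r,W_r)&\le\Lambda(R_r,W_r),\\
\frac12\frac d{dt}\|W_j\|^2+\fa_j(W_j,W_j)&=\frac{e_j}\Lambda(\fa_r-\fa_j)(W_r,W_j)+(R_j-e_jR_r,W_j).
\end{align*}
The terms containing $\fa_r-\fa_j$ add up to at most $C\Lambda^{-1}\|W\|_{H^1}^2$, with $C$ independent of $\Lambda$. Fix $\Lambda$ so large that the left sides absorb them, up to a multiple of $\|W\|^2$. Now $\|\delta U\|_{H^1}\le C\|W\|_{H^1}$. Summing over $j$ and using \eqref{Rj} and Young's inequality, we get for every $\e>0$
\[
\frac d{dt}\|W\|^2+c\|W\|_{H^1}^2\le\e\big(\|W\|_{H^1}^2+[\delta\bu]^2\big)+C_\e h^4\|W\|^2 .
\]
Integrate over $(0,t)$, use \eqref{du}, and take $\e$ small. Then $\|W(t)\|^2\le C\int_0^th^4\|W\|^2ds$, so $W=0$ by Gronwall's inequality. Hence $U_1=U_2$, and $\bu_1=\mathcal U(T_1)=\mathcal U(T_2)=\bu_2$.
\end{proof}

\section{Appendix}

The first lemma contains anisotropic inequalities of Ladyzhenskaya type; compare \cite{CT,CLT,LT}.

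\begin{lemma}\label{lem.prod}
For $\bu,\varphi\in H^2$ and $\psi\in H^1$, with no boundary conditions,
\begin{itemize}
\item[(i)] $\big\|\int_{p_1}^{p_0}|\psi|^3dp\big\|_{L^2(\M')}\le C\|\psi\|_{L^4}^2\|\psi\|_{H^1}$;
\item[(ii)] $\big\||\bv(\bu)|\,\psi\big\|\le C[\bu]\,\|\psi\|^{1/2}\|\psi\|_{H^1}^{1/2}$. In particular, \eqref{prod} holds.
\end{itemize}
\end{lemma}

\begin{proof}
For $k=2,3$, the embedding $W^{1,1}(\M')\subset L^2(\M')$ gives
\[
\Big\|\int_{p_1}^{p_0}|\psi|^kdp\Big\|_{L^2(\M')}\le C\int_\M|\psi|^{k-1}\big(|\psi|+|\nabla_h\psi|\big)\le C\big\||\psi|^{k-1}\big\|\,\|\psi\|_{H^1}.
\]
The case $k=3$ is (i). For (ii), note that $\sup_p|\bv(\bu)|^2\le C\int_{p_1}^{p_0}(|\bu|^2+|\nabla\bu|^2)\,dp$. Hence
\[
\big\||\bv(\bu)|\,\psi\big\|^2\le C\int_{\M'}\Big(\int_{p_1}^{p_0}\big(|\bu|^2+|\nabla\bu|^2\big)dp\Big)\Big(\int_{p_1}^{p_0}|\psi|^2dp\Big).
\]
Apply the Cauchy--Schwarz inequality on $\M'$, and the case $k=2$ to $\bu$, $\nabla\bu$ and $\psi$.
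\end{proof}

We use the following classical fact about the smooth domain $\M'$. On the $H^2(\M')$ functions that satisfy the homogeneous lateral condition in \eqref{bc}, the operator $-\Delta_h$ is self-adjoint and nonnegative with compact resolvent, and
\begin{equation}\label{planar}
\|\varphi\|_{H^2(\M')}\le C\big(\|\Delta_h\varphi\|_{L^2(\M')}+\|\varphi\|_{L^2(\M')}\big).
\end{equation}
For scalars this is the regularity theory of the Robin problem \cite[Chapter 2]{LM}. The vector case reduces to the scalar theory. Near $\pa\M'$, the normal and tangential components of a weak solution solve a Dirichlet and a Neumann problem, which are coupled only through lower order terms.

\begin{lemma}\label{lem.ell}
Each of the five operators $A$ is self-adjoint and nonnegative, has an orthonormal basis of eigenfunctions, and is associated with the form $\fa$ on $\V$. For $\varphi\in D(A)$ we have $\|\varphi\|_{H^2}\le C\|(1+A)\varphi\|$ and
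\begin{equation}\label{mixed}
c\|\nabla\pa_p\varphi\|^2\le(A\varphi,-\pa_p^2\varphi)+C\|\pa_p\varphi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w_k(x,y)$ be the orthonormal eigenfunctions of $-\Delta_h$ above, with eigenvalues $\lambda_k\ge0$. Multiply them by the eigenfunctions of the Sturm--Liouville operator $-\pa_p(a\pa_p)$ with the homogeneous conditions at $p_0$ and $p_1$. The products form an orthonormal basis of $L^2$ and are eigenfunctions of $A$. For $\varphi=\sum_k\varphi_k(p)w_k$ in their linear span,
\[
(\Delta_h\varphi,\pa_p^2\varphi)=\sum_k\lambda_k\Big(\int_{p_1}^{p_0}|\varphi_k'|^2dp+\alpha_0\varphi_k(p_0)^2\Big)\ge(-\Delta_h\pa_p\varphi,\pa_p\varphi)\ge\|\nabla_h\pa_p\varphi\|^2 .
\]
Also $(\pa_p(a\pa_p\varphi),\pa_p^2\varphi)\ge c\|\pa_p^2\varphi\|^2-C\|\pa_p\varphi\|^2$. This proves \eqref{mixed} on the span. Now $\|(1+A)\varphi\|$ controls $\|\varphi\|_{H^1}$ by \eqref{green}, then $\|\nabla\pa_p\varphi\|$ by \eqref{mixed}, then $\|\Delta_h\varphi\|$, and finally $\|\varphi\|_{H^2}$ by \eqref{planar}.

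Consequently, for every $F\in L^2$, the eigenfunction series solving $(1+A)\varphi=F$ converges in $H^2$ to an element of $D(A)$. By \eqref{green}, $A$ is symmetric and nonnegative. So $A$ is self-adjoint, the span is $H^2$-dense in $D(A)$, and both estimates extend to $D(A)$. The self-adjoint operator associated with $\fa$ on $\V$ extends $A$ by \eqref{green}, and therefore equals $A$.
\end{proof}

\begin{lemma}\label{lem.lin}
Let $B(t):H^2\to L^2$ be linear and strongly measurable in $t$, with $\|B(t)\varphi\|\le h(t)[\varphi]$ for some $h\in L^4(0,\T)$. For $\varphi_0\in\V$ and $F\in L^2(0,\T;L^2)$, there is a unique $\varphi\in X^0$ with $\pa_t\varphi+A\varphi+B\varphi=F$ and $\varphi(0)=\varphi_0$. For all $t\le\T$,
\[
\|\varphi\|_{X_t}\le C\big(\|\varphi_0\|_{H^1}+\|F\|_{L^2(0,t;L^2)}\big),
\]
where $C$ depends on $B$ only through an upper bound for $\|h\|_{L^4(0,\T)}$.
\end{lemma}

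\begin{proof}
Let $\mathcal E=\|\varphi\|^2+\fa(\varphi,\varphi)$, which is comparable to $\|\varphi\|_{H^1}^2$. Test the equation with $(1+A)\varphi$. Since $\|B\varphi\|\|(1+A)\varphi\|\le Ch\|\varphi\|_{H^1}^{1/2}\|\varphi\|_{H^2}^{3/2}$, Lemma \ref{lem.ell} and Young's inequality give
\[
\mathcal E'+c\|\varphi\|_{H^2}^2\le C(1+h^4)\mathcal E+C\|F\|^2 .
\]
Gronwall's inequality bounds $\varphi$ in $L^\infty(0,t;H^1)\cap L^2(0,t;H^2)$, and the equation then bounds $\pa_t\varphi$. This proves the estimate and uniqueness. The same computation applies to the Galerkin approximations in the eigenfunctions of $A$. As $B$ is a bounded linear map from $X$ to $L^2(0,\T;L^2)$, a weak limit of these approximations is a solution.
\end{proof}

The last lemma needs no compatibility of the boundary data along the edges of $\M$.

\begin{lemma}\label{lem.lift}
For each $j\in\{T,v,c,r\}$ there is $\chi\in C^1([0,\T];H^2)$ satisfying the boundary conditions \eqref{bc} of $U_j$.
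\end{lemma}

\begin{proof}
Choose a smooth $\rho(p)$ with $\rho(p_0)=\rho'(p_1)=0$ and $\rho'(p_0)=1$, and let $\chi_0=\alpha_0b_0\rho$. Then $\chi=\chi_0+e^{-\alpha_0\rho}\chi_1$ satisfies \eqref{bc} provided that $\pa_p\chi_1=0$ on $\Gamma_0\cup\Gamma_1$ and
\[
\chi_1=0,\qquad\pa_\bn\chi_1=\xi:=e^{\alpha_0\rho}\big(\alpha_\ell(b_\ell-\chi_0)-\pa_\bn\chi_0\big)\qquad\text{on }\Gamma_\ell .
\]
Reflect $\xi$ evenly across $p_0$ and $p_1$. The result is Lipschitz on $\pa\M'\times\mathbb T$, where $\mathbb T=\mathbb R/2(p_0-p_1)\mathbb Z$, and lies in $C^1([0,\T];H^{1/2}(\pa\M'\times\mathbb T))$. The manifold $\M'\times\mathbb T$ has smooth boundary. So the map sending an $H^2$ function to its trace and normal derivative in $H^{3/2}\times H^{1/2}$ has a bounded linear right inverse \cite[Chapter 1]{LM}. Apply it to $(0,\xi)$, and let $\chi_1$ be the even part of the result under $p\mapsto2p_0-p$. This reflection fixes $p_0$ and $p_1$ in $\mathbb T$, so $\pa_p\chi_1$ vanishes on $\Gamma_0\cup\Gamma_1$.
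\end{proof}

\end{document}
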